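\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\KK}{\mathbb K}
\newcommand{\Zset}{\mathbb Z}
\newcommand{\Nset}{\mathbb N}
\newcommand{\Rset}{\mathbb R}
\newcommand{\Tset}{\mathbb T}
\newcommand{\g}{\mathfrak g}
\newcommand{\UU}{\mathcal U}
\newcommand{\TT}{\mathcal T}
\newcommand{\Lm}{\mathsf L}
\newcommand{\Rm}{\mathsf R}
\newcommand{\pb}{\mathbf p}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title[A short proof of the Andruskiewitsch--Dumas conjecture]
{Rigidity of Chevalley generators and a short proof of the
Andruskiewitsch--Dumas conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

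\begin{abstract}
We give a short proof of Yakimov's theorem, conjectured by Andruskiewitsch
and Dumas, that the automorphisms of $\UU_q^+(\g)$ are generated by
rescalings and diagram symmetries. The base field is arbitrary and $q$ is
any non-root of unity. The proof uses only the quantum Serre relations and
the absence of zero divisors. Its main step inverts a single Chevalley
generator and shows that a unipotent automorphism can change it only by a
central factor. The same proof covers the multiparameter algebras.
\end{abstract}
\maketitle

\section{Introduction}

Enveloping algebras tend to have large automorphism groups; already
$\UU(\mathfrak{sl}_2)$ has wild automorphisms \cite{J}. Andruskiewitsch and
Dumas \cite{AD} predicted that the positive parts of quantized enveloping
algebras behave in the opposite way.

Let $\g$ be a simple Lie algebra of rank $r$ with Dynkin diagram $\Gamma$,
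let $\KK$ be a field, and let $\Tset^r=(\KK^*)^r$. The $\KK$-algebra
$\UU_q^+(\g)$ has one generator $E_i$ for each vertex $i$ of $\Gamma$. Every
pair $(t,\theta)\in\Tset^r\rtimes\Aut(\Gamma)$ gives an automorphism
\begin{equation}\label{standard}
E_i\mapsto t_{\theta(i)}E_{\theta(i)},
\end{equation}
and distinct pairs give distinct automorphisms. The conjecture says that
there are no others.

\begin{theorem}[Yakimov \cite{Y}]\label{main}
Let $\g$ be a simple Lie algebra of rank $r>1$, $\KK$ any field, and
$q\in\KK^*$ not a root of unity. Then \eqref{standard} defines an
isomorphism
\[
\Tset^r\rtimes\Aut(\Gamma)\cong\Aut(\UU_q^+(\g)).
\]
\end{theorem}

The case $\mathfrak{sl}_3$ was settled in \cite{AlD,Cal}, the case
$\mathfrak{so}_5$ in \cite{AD,La1}, and the case $\mathfrak{sl}_4$ in
\cite{LaLo}. The general proof in \cite{Y} rests on a rigidity theorem for
completed quantum tori. To apply it, Yakimov embeds $\UU_q^+(\g)$ in a
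quantum torus by Cauchon's method and identifies generators of the torus
with quantum minors. He then uses the classification of normal elements, a
theorem on separation of variables, and the invariant height one primes.
Goodearl and Yakimov \cite[Section 4]{GY} obtained a second proof as a case
of a result on quantum nilpotent algebras. It combines the same rigidity
theorem with quantum clusters and noncommutative unique factorization.

The proof given here needs none of these results. The one fact about
$\UU_q^+(\g)$ that we quote is that it is a domain. The quantum tori are
replaced by the following statement about one element. An automorphism of an
$\Nset$-graded algebra is called \emph{unipotent} if it preserves the lowest
homogeneous component of every nonzero element.

\begin{theorem}\label{rigid}
Let $R$ be a finitely generated $\Nset$-graded domain over $\KK$, and let
$E\in R$ be a nonzero homogeneous element whose powers form a left and right
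Ore set. Assume that conjugation by $E$ is diagonalizable on $R[E^{-1}]$,
with eigenvalues in a finitely generated torsion-free subgroup $G$ of
$\KK^*$. Then $\Phi(E)E^{-1}$ is central in $R[E^{-1}]$ for every unipotent
automorphism $\Phi$ of $R$.
\end{theorem}

When $E$ is normal this comes from a comparison of degrees. In general we
pass to an associated graded algebra in which $E$ becomes normal and to which
$\Phi$ descends. The Serre relations say that each $E_i$ satisfies the
hypotheses (Section \ref{s2}). Theorem \ref{rigid} is proved in Section
\ref{s3}. In Section \ref{s4} a computation with $2\times2$ matrices removes
the central factor. Section \ref{s5} treats the graded automorphisms, with no
distinction between Dynkin types, and finishes the proof of Theorem
\ref{main}.

The last two sections are supplements. Section \ref{s6} applies the same
proof to cocycle twists, where it removes one hypothesis of \cite{Y}, and to
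Kac--Moody algebras. Section \ref{s7} gives a short direct proof of Yakimov's
theorem on quantum tori, although we do not use that theorem.

Several ideas are borrowed. The division into graded and unipotent
automorphisms follows \cite{Y}. Our choice of a largest slope in Section
\ref{s3} is modelled on the restriction to extremal rays in
\cite[\S3.2]{Y}. Lemma \ref{constant} is due to Launois
\cite[Proposition 2.3]{La2}, and its proof is that of Launois and Lenagan
\cite[Proposition 3.2]{LaLe}. The Ore property of the $E_i$ is well known,
and mapping the $E_i$ to $q$-commuting elements is Feigin's idea; see
\cite{IM} for both. The matrices in Section \ref{s4} are a truncated form of
the usual skew derivations \cite[1.2.13]{Lu}.

\section{The algebras $\UU_q^+(\g)$}\label{s2}

\subsection{The Serre relations in factored form}
Let $\alpha_i$, $i\in I$, be the simple roots of $\g$ and $(a_{ij})$ its
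Cartan matrix. Normalize the invariant form by $\langle\alpha,\alpha\rangle=2$
for short roots, and put $q_i=q^{\langle\alpha_i,\alpha_i\rangle/2}$. Call
$i\ne j$ \emph{neighbors} if $a_{ij}\neq0$. The group $\Aut(\Gamma)$ consists
of the permutations of $I$ that preserve $(a_{ij})$. For $i\ne j$ set
\[
\Lambda_{ij}=\{q_i^{a_{ij}},q_i^{a_{ij}+2},\dots,q_i^{-a_{ij}}\},
\qquad c_{ij}^\pm=q^{\pm\langle\alpha_i,\alpha_j\rangle}=q_i^{\pm a_{ij}}.
\]
The algebra $U=\UU_q^+(\g)$ is generated by $E_i$, $i\in I$, subject to
\[
\sum_{s=0}^{1-a_{ij}}(-1)^s
\begin{bmatrix}1-a_{ij}\\ s\end{bmatrix}_{q_i}
E_i^{1-a_{ij}-s}E_jE_i^s=0,\qquad i\neq j.
\]
Write $\Lm_i$ and $\Rm_i$ for left and right multiplication by $E_i$. These
operators commute, and the $q$-binomial theorem turns the relations into
\begin{equation}\label{serre}
\prod_{\lambda\in\Lambda_{ij}}(\Lm_i-\lambda\Rm_i)\,E_j=0,\qquad i\ne j.
\end{equation}
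The algebra $U$ is graded by the root lattice, with $E_i$ of weight
$\alpha_i$, and by $\Nset$, with $\deg E_i=1$. We use the following
properties.
\begin{enumerate}
\item[(P1)] $U$ is a domain.
\item[(P2)] $|\Lambda_{ij}|=1-a_{ij}$, and all $\Lambda_{ij}$ lie in a
finitely generated torsion-free subgroup $G$ of $\KK^*$.
\item[(P3)] $c_{ij}^\pm\in\Lambda_{ij}$ and $c_{ij}^\pm c_{ji}^\mp=1$. Every
$i$ has a neighbor, and $c_{ij}^+\ne c_{ij}^-$ for neighbors $i,j$.
\end{enumerate}
Property (P1) is a standard consequence of the PBW theorem; see
\cite[Chapter 8]{Ja} and \cite[Chapter I.6]{BG}. The other two are clear,
with $G=q^{\Zset}$.

By (P3), elements $X_i,X_j$ of any algebra such that
\begin{equation}\label{qcomm}
X_iX_j=c_{ij}^+X_jX_i\quad\text{or}\quad X_iX_j=c_{ij}^-X_jX_i
\end{equation}
satisfy the relations \eqref{serre} for both $(i,j)$ and $(j,i)$. This is how
we will construct representations of $U$.

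\subsection{Inverting one generator}

\begin{lemma}\label{ore}
Let $i\in I$.
\begin{enumerate}
\item[(i)] The powers of $E_i$ form a left and right Ore set in $U$.
\item[(ii)] The automorphism $\sigma_i(b)=E_ibE_i^{-1}$ of $U[E_i^{-1}]$ is
diagonalizable, with eigenvalues in $G$.
\item[(iii)] For $j\ne i$, the minimal polynomial of $\sigma_i$ on the vector
$E_j$ is $\prod_{\lambda\in\Lambda_{ij}}(T-\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Consider the elements $u\in U$ such that for every $n$ there is an $m$
with $E_i^mu\in UE_i^n$. They form a subalgebra containing $E_i$. With
$d=1-a_{ij}$, relation \eqref{serre} reads
$\Lm_i^dE_j=\Rm_i f(\Lm_i,\Rm_i)E_j$ for a polynomial $f$. Hence
$\Lm_i^{dn}E_j=\Rm_i^nf(\Lm_i,\Rm_i)^nE_j\in UE_i^n$, and the subalgebra is
all of $U$. The other side is symmetric, because $0\notin\Lambda_{ij}$.

(ii) As $\sigma_i=\Lm_i\Rm_i^{-1}$, the polynomial in (iii) annihilates
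$E_j$. Its roots are distinct and lie in $G$. Thus $U[E_i^{-1}]$ is generated
by eigenvectors of $\sigma_i$ with eigenvalues in $G$, and so it is spanned
by such eigenvectors.

(iii) For $n\le -a_{ij}$ the ideal of relations is zero in weight
$n\alpha_i+\alpha_j$. So the elements $\sigma_i^s(E_j)E_i^n=E_i^sE_jE_i^{n-s}$,
$0\le s\le n$, are linearly independent.
\end{proof}

\section{Unipotent automorphisms of graded domains}\label{s3}

Unipotent automorphisms form a group. An automorphism $\Phi$ is unipotent
exactly when, for each homogeneous $u$ of degree $n$, all components of
$\Phi(u)-u$ have degree greater than $n$.

\subsection{Normal elements}

\begin{lemma}\label{normal}
Let $A$ be an $\Nset$-graded domain, $E\in A$ a nonzero homogeneous element,
and $\sigma$ a graded automorphism of $A$ with $Ea=\sigma(a)E$ for all
$a\in A$. Then every unipotent automorphism $\Psi$ of $A$ commutes with
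$\sigma$.
\end{lemma}

\begin{proof}
The automorphism $\tau=\Psi\sigma\Psi^{-1}$ satisfies
$\Psi(E)a=\tau(a)\Psi(E)$. Let $a\ne0$ be homogeneous of degree $n$. The
highest degrees on the two sides agree, so the highest component of $\tau(a)$
has degree $n$. Its lowest component is $\sigma(a)$, also of degree $n$.
Therefore $\tau(a)=\sigma(a)$.
\end{proof}

\subsection{Proof of Theorem \ref{rigid}}
Let $B=R[E^{-1}]$, a $\Zset$-graded domain, and let $\sigma(b)=EbE^{-1}$.
Choose an injective homomorphism $\ell\colon G\to(\Rset,+)$. Since $\sigma$
is diagonalizable and preserves degrees, $B$ is graded by $\Zset\times\Rset$:
a $\sigma$-eigenvector of degree $n$ and eigenvalue $c$ has bidegree
$(n,\ell(c))$.

Take the bihomogeneous components of a finite generating set of $R$, multiply
them on the right by a power of $E$ so that they lie in $R$, and adjoin $E$.
This gives a finite set $Y\subset R$ of nonzero bihomogeneous elements which,
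together with $E^{-1}$, generates $B$. Let $C\subseteq R$ be the subalgebra
generated by $Y$. Since $E^{-1}y\in\KK\, yE^{-1}$ for $y\in Y$,
\begin{equation}\label{clear}
\text{for every $u\in R$ there is an $m\geq 0$ with $uE^m\in C$.}
\end{equation}

\begin{proposition}\label{eigen}
For every $y\in Y$, the element $\Phi(y)$ is a $\sigma$-eigenvector with the
same eigenvalue as $y$.
\end{proposition}

\begin{proof}
Let $y\in Y$ have bidegree $(n,k)$. Every nonzero bihomogeneous component of
$\Phi(y)-y$ or of $\Phi^{-1}(y)-y$ has a bidegree $(n',k')$ with $n'>n$. Call
$(k'-k)/(n'-n)$ its \emph{slope}. As $y$ runs over $Y$ we get finitely many
slopes, and it suffices to show that all are zero. Suppose not. After
replacing $\ell$ by $-\ell$ if necessary, the largest slope $\mu$ is positive.
After exchanging $\Phi$ and $\Phi^{-1}$ if necessary, it occurs in
$\Phi(y_0)-y_0$ for some $y_0\in Y$.

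Assign to bidegree $(n,k)$ the \emph{level} $k-\mu n$. For $0\ne b\in B$, let
$w(b)$ be the highest level occurring in $b$, and let $\ol b$ be the sum of
the components of $b$ of that level. Since $B$ is a domain,
$w(bb')=w(b)+w(b')$ and $\ol{bb'}=\ol b\;\ol{b'}$.

\emph{Step 1: $w(\Phi(u))=w(u)$ for all nonzero $u\in R$.} The choice of
$\mu$ gives $w(\Phi(y))=w(y)$ for $y\in Y$. A nonzero $u\in C$ is a linear
combination of monomials in $Y$ of level at most $w(u)$, so
$w(\Phi(u))\le w(u)$. This inequality extends to $R$ by \eqref{clear},
because $w$ is additive and $w(\Phi(E))=w(E)$. The same reasoning applies to
$\Phi^{-1}$, and equality follows.

\emph{Step 2: passage to the associated graded algebra.} Let $A\subseteq B$
be the span of all $\ol u$ with $0\ne u\in R$. It is the associated graded
algebra of $R$ for the filtration by $w$. By Step 1, $\Phi$ induces an
automorphism $\Psi$ of $A$ with $\Psi(\ol u)=\ol{\Phi(u)}$.

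If $u=\sum u_n$ is the decomposition of $u\in R$ by degree, then $\ol u$ is
the sum of those $\ol{u_n}$ for which $w(u_n)=w(u)$. So $A$ is spanned by the
$\ol u$ with $u\in R$ homogeneous. Such an element $\ol u$ has a single degree
and a single level, so it is bihomogeneous. Hence $A$ is an $\Nset$-graded
domain with $\sigma(A)=A$, and it contains $Y$, in particular $E$. Moreover,
for homogeneous $u$, Step 1 and the unipotence of $\Phi$ show that
$\ol{\Phi(u)}$ equals $\ol u$ plus terms of higher degree. Thus $\Psi$ is
unipotent.

\emph{Step 3: the contradiction.} By Lemma \ref{normal}, $\Psi$ commutes with
$\sigma$. So $\Psi(y_0)=\ol{\Phi(y_0)}$ is an eigenvector with the same
eigenvalue as $y_0$. But $\ol{\Phi(y_0)}$ contains a component of slope
$\mu\ne0$, and that component has a different eigenvalue.
\end{proof}

Now put $z=\Phi(E)E^{-1}$. If $y\in Y$ has eigenvalue $c$, then
\[
E\,\Phi(y)=c\,\Phi(y)E\qquad\text{and}\qquad
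\Phi(E)\Phi(y)=c\,\Phi(y)\Phi(E),
\]
the first by Proposition \ref{eigen} and the second by applying $\Phi$ to
$Ey=cyE$. Hence $z$ commutes with $\Phi(C)$. For $u\in R$ and $m$ as in
\eqref{clear}, $z$ commutes with $\Phi(u)\Phi(E)^m$ and with $\Phi(E)$. As $B$
is a domain, it commutes with $\Phi(u)$. So $z$ commutes with $\Phi(R)=R$,
and is central in $B$.\qed

\section{Unipotent automorphisms of $\UU_q^+(\g)$}\label{s4}

\subsection{Statement of the result}

\begin{theorem}\label{unip}
The identity is the only unipotent automorphism of $U$.
\end{theorem}

Theorem \ref{rigid} determines the image of $E_i$ up to a central factor. The
next lemma controls that factor.

\begin{lemma}\label{ideal}
If $x\in U$ and $xE_i^{-1}$ is central in $U[E_i^{-1}]$, then $x\in UE_iU$.
\end{lemma}

\begin{proof}
Let $U'$ be the subalgebra generated by the $E_k$ with $k\ne i$. The weight
grading gives $U=U'\oplus UE_iU$. Let $x_0$ be the component of $x$ in $U'$.
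Centrality gives $xuE_i=E_iux$ for all $u\in U$. Taking the terms of degree
one in $E_i$, we get
\begin{equation}\label{x0}
x_0uE_i=E_iux_0,\qquad u\in U'.
\end{equation}
Fix a sign, and let $\kappa$ be the automorphism of $U'$ with
$\kappa(E_k)=c_{ki}^\pm E_k$. There is a homomorphism $U\to M_2(U')$ with
\[
E_i\mapsto\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
u\mapsto\begin{pmatrix}\kappa(u)&0\\0&u\end{pmatrix}\quad(u\in U').
\]
Indeed, the relations not involving $i$ clearly hold, and those involving $i$
hold by \eqref{qcomm}. Applying it to \eqref{x0} gives $\kappa(x_0u)=ux_0$.
For $u=1$ this says $\kappa(x_0)=x_0$. For $u=E_j$, with $j$ a neighbor of
$i$, it then says
\[
c_{ji}^\pm\, x_0E_j=E_jx_0 .
\]
This holds for both signs, and $c_{ji}^+\ne c_{ji}^-$. Hence $x_0E_j=0$, and
$x_0=0$.
\end{proof}

\subsection{Proof of Theorem \ref{unip}}
Let $\Phi$ be unipotent and $i\in I$. By Lemma \ref{ore}, Theorem \ref{rigid}
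applies to $E_i$. Thus $\Phi(E_i)=zE_i$ with $z$ central in $U[E_i^{-1}]$.
Theorem \ref{rigid} for $\Phi^{-1}$ and Lemma \ref{ideal} give
$\Phi^{-1}(E_i)\in UE_iU$. Therefore
\[
E_i\in U\Phi(E_i)U\subseteq zU.
\]
Write $E_i=zu$ with $u\in U$. Then $\Phi(E_i)u=E_i^2$. In a graded domain the
factors of a nonzero homogeneous element are homogeneous. So $\Phi(E_i)$
equals its lowest component, which is $E_i$.\qed

\section{Proof of the Andruskiewitsch--Dumas conjecture}\label{s5}

\subsection{Graded automorphisms}

\begin{proposition}\label{graded}
Every automorphism of $U$ that preserves the $\Nset$-grading has the form
\eqref{standard}.
\end{proposition}

The proof uses the Ore condition to recognize the generators among the
elements of degree one.

\begin{lemma}\label{linear}
Let $x=\sum_k t_kE_k$ with $t_k\in\KK$. Assume that for every $j\in I$ there
is an $n$ with $x^nE_j\in Ux$. Then at most one $t_k$ is nonzero.
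\end{lemma}

\begin{proof}
Suppose that $J=\{k\mid t_k\ne0\}$ has at least two elements. On a vector
space with basis $v_0,v_1,\dots$ define operators $Sv_m=v_{m+1}$ and
$D_cv_m=c^mv_m$ for $c\in\KK^*$. They satisfy $D_cS=cSD_c$. In each of the two
cases below we define an action of $U$, in which the generators not listed act
by zero. The relations hold by \eqref{qcomm}.

\emph{Case 1: $c=c_{kl}^\pm\ne1$ for some distinct $k,l\in J$ and some sign.}
Put $j=l$ and let
\[
E_k\mapsto t_k^{-1}SD_c,\qquad E_l\mapsto-t_l^{-1}S.
\]
Then $xv_m=(c^m-1)v_{m+1}$, and $c$ is not a root of unity by (P2).

\emph{Case 2: $c_{kl}^+=c_{kl}^-=1$ for all distinct $k,l\in J$.} Choose
distinct $k,l\in J$ and a neighbor $j$ of $k$. By (P3), $j\notin J$. Put
$c'=c_{lj}^+$, choose $c\in\{c_{kj}^+,c_{kj}^-\}$ with $c\ne c'$, and let
\[
E_k\mapsto t_k^{-1}D_c,\qquad E_l\mapsto-t_l^{-1}D_{c'},\qquad E_j\mapsto S.
\]
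Then $xv_m=(c^m-(c')^m)v_m$.

In both cases $xv_0=0$, $E_jv_0\in\KK^*v_1$, and $x^nv_1\neq0$ for all $n$.
This contradicts $x^nE_j\in Ux$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{graded}]
Let $\Phi$ be a graded automorphism. By Lemma \ref{ore} (i), the powers of
$\Phi(E_i)$ form an Ore set, so Lemma \ref{linear} applies to $x=\Phi(E_i)$.
Hence $\Phi(E_i)\in\KK^*E_{\theta(i)}$ for a permutation $\theta$ of $I$. Now
$\Phi$ extends to an isomorphism $U[E_i^{-1}]\to U[E_{\theta(i)}^{-1}]$ that
intertwines $\sigma_i$ with $\sigma_{\theta(i)}$. Lemma \ref{ore} (iii) gives
\begin{equation}\label{Lambda}
\Lambda_{\theta(i)\theta(j)}=\Lambda_{ij},\qquad i\neq j.
\end{equation}
Comparing cardinalities, $a_{\theta(i)\theta(j)}=a_{ij}$. So
$\theta\in\Aut(\Gamma)$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{lemma}\label{constant}
For every $\Phi\in\Aut(U)$ and $i\in I$, the constant term of $\Phi(E_i)$ is
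zero.
\end{lemma}

\begin{proof}
Since $i$ has a neighbor, Lemma \ref{ore} (iii) shows that $\sigma_i$ has an
eigenvalue $c\ne1$. Multiplying an eigenvector by a power of $E_i$, we find
$0\ne y\in U$ with $E_iy=cyE_i$. Then
$\Phi(E_i)\Phi(y)=c\,\Phi(y)\Phi(E_i)$. If $\Phi(E_i)$ had a nonzero constant
term, the lowest components of the two sides would give $c=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Only surjectivity needs proof. Let $\Phi\in\Aut(U)$. By Lemma \ref{constant},
$\Phi$ and $\Phi^{-1}$ preserve the ideal $U^{\ge1}$ spanned by the elements
of positive degree, and hence its powers $U^{\ge n}$. So $\Phi$ induces a
graded automorphism $\Phi_0$ of $\bigoplus_nU^{\ge n}/U^{\ge n+1}=U$, and
$\Phi_0^{-1}\Phi$ is unipotent. By Theorem \ref{unip}, $\Phi=\Phi_0$. By
Proposition \ref{graded}, it has the form \eqref{standard}.
\end{proof}

\section{The multiparameter and Kac--Moody cases}\label{s6}

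The arguments above used only the presentation \eqref{serre} and the
properties (P1)--(P3). We record two other settings in which these hold.

\subsection{Cocycle twists}
Let $\pb=(p_{ij})_{i\ne j}$ be elements of $\KK^*$ with $p_{ij}p_{ji}=1$.
Define $\UU_{q,\pb}^+(\g)$ by \eqref{serre} with $p_{ij}\Lambda_{ij}$ in place
of $\Lambda_{ij}$. These algebras are the twists of $\UU_q^+(\g)$ by
$2$-cocycles on the root lattice. Let $G_\pb\subset\KK^*$ be generated by
$q^2$ and the elements $p_{ij}q^{-\langle\alpha_i,\alpha_j\rangle}$. Let
$\Aut(\Gamma,\pb)$ be the group of $\theta\in\Aut(\Gamma)$ with
$p_{\theta(i)\theta(j)}=p_{ij}$ for all $i\neq j$.

\begin{theorem}\label{twist}
If $r>1$, $q$ is not a root of unity, and $G_\pb$ is torsion-free, then
$\Aut(\UU_{q,\pb}^+(\g))\cong\Tset^r\rtimes\Aut(\Gamma,\pb)$.
\end{theorem}

In \cite[Section 6]{Y} this is proved under the further assumption that
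$p_{ij}\ne q_i^{\pm1}$ whenever $a_{ij}=-1$.

\begin{proof}
A twist changes products of weight vectors only by nonzero scalars. Since the
root lattice can be totally ordered, (P1) persists. Properties (P2) and (P3)
hold for $p_{ij}\Lambda_{ij}$, $p_{ij}c_{ij}^\pm$ and $G_\pb$. So the proof of
Theorem \ref{main} applies, and \eqref{Lambda} becomes
$p_{\theta(i)\theta(j)}\Lambda_{\theta(i)\theta(j)}=p_{ij}\Lambda_{ij}$. As
before $\theta\in\Aut(\Gamma)$, so $\Lambda_{\theta(i)\theta(j)}=\Lambda_{ij}$.
Multiplication by $p_{\theta(i)\theta(j)}/p_{ij}\in G_\pb$ therefore permutes
the finite set $\Lambda_{ij}$. This ratio is thus a root of unity, and hence
equals $1$. Conversely, the maps \eqref{standard} with
$\theta\in\Aut(\Gamma,\pb)$ preserve the relations.
\end{proof}

\subsection{Kac--Moody algebras}
Let $(a_{ij})$ be an indecomposable symmetrizable generalized Cartan matrix of
size $r>1$, and define $U$ by \eqref{serre}. Then (P2) and (P3) hold. So
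\emph{the conclusion of Theorem \ref{main} holds whenever $U$ is a domain}.

This is the case if $\operatorname{char}\KK=0$ and $q$ is transcendental over
$\mathbb Q$. Indeed, $U$ is then a scalar extension of Lusztig's algebra
$\mathbf f$ \cite[Theorem 33.1.3]{Lu}. It carries skew derivations $r_i$ of
weight $-\alpha_i$ whose common kernel is $\KK$ \cite[1.2.13, 1.2.15]{Lu}.
Suppose $uv=0$ for nonzero weight vectors $u,v$, with $\deg u$ minimal. Choose
$i$ with $r_i(u)\ne0$, and let $m,n$ be maximal with $r_i^m(u)\neq0$ and
$r_i^n(v)\neq0$. By the $q$-Leibniz rule, $r_i^{m+n}(uv)$ is a nonzero scalar
times $r_i^m(u)r_i^n(v)$. This contradicts minimality.

\section{Automorphisms of completed quantum tori}\label{s7}

Let $\TT$ be a quantum torus over $\KK$, with generators
$X_1^{\pm1},\dots,X_N^{\pm1}$, relations $X_kX_l=q_{kl}X_lX_k$, and monomial
basis $X^f$, $f\in\Zset^N$. Write $X_k=X^{e_k}$. The center $Z(\TT)$ is spanned
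by the $X^f$ with $f$ in a subgroup $H$ of $\Zset^N$. The torus is
\emph{saturated} if $\Zset^N/H$ is torsion-free. Give each $X_k$ a positive
integer degree $d_k$, and let $\wh\TT$ be the algebra of formal series of
homogeneous elements of $\TT$ with degrees bounded below.

\begin{theorem}[Yakimov \cite{Y}]\label{torus}
Let $\TT$ be saturated, and let $\phi$ be an automorphism of $\wh\TT$ such that
$\phi^{\pm1}(X_k)-X_k\in\TT^{>d_k}$ for all $k$. Then $\phi(X_k)=(1+u_k)X_k$
with $u_k\in Z(\TT)^{\ge1}$.
\end{theorem}

\begin{proof}
Let $\ell\colon\Zset^N\to\Zset$ be a homomorphism vanishing on $H$. Order
$\Zset^N$ first by $\ell$ and then lexicographically, and use this order to
define leading monomials in $\TT$. Let $A$ be the subalgebra generated by
$X_1,\dots,X_N$, so that $\phi(A)\subseteq\TT$. For $0\ne a\in A$, put
$v(a)=\ell(f)$, where $X^f$ is the leading monomial of $\phi(a)$. The function
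$v$ is additive on products.

Choose a monomial $M\in A$ such that $a=\phi^{-1}(X_k)M$ lies in $A$. Write
$a=\sum a_\chi$, grouping monomials by their class $\chi\in\Zset^N/H$. Then
$X_la_\chi=c_l(\chi)a_\chi X_l$, and the scalars $c_l(\chi)$, $1\le l\le N$,
determine $\chi$. The leading monomials of $\phi(X_l)$ and $\phi(a_\chi)$
satisfy the same relations. So the nonzero $\phi(a_\chi)$ have distinct leading
monomials, and $v(a)\ge v(a_\chi)$ whenever $a_\chi\neq0$.

The monomial $X_kM$ occurs in $a$. For its class $\chi$ we have
$a_\chi=zX_kM$ with $0\ne z\in Z(\TT)$. Since $\phi(z)$ is central in $\wh\TT$,
the elements $b=\phi(a_\chi)$ and $b'=\phi(X_kM)$ of $\TT$ satisfy
$bX^fb'=b'X^fb$ for all $f$. Their leading monomials satisfy the same
identities, so they differ by a central factor. Hence $v(a_\chi)=v(X_kM)$. As
$\phi(a)=X_k\phi(M)$, we obtain
\[
\ell(e_k)+v(M)=v(a)\ge v(a_\chi)=v(X_k)+v(M).
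\]
Thus $\ell(f)\le\ell(e_k)$ for every monomial $X^f$ occurring in $\phi(X_k)$.
Using $-\ell$ as well gives $\ell(f-e_k)=0$. This holds for all $\ell$, so
$f-e_k\in H$ by saturation. Therefore $u_k=\phi(X_k)X_k^{-1}-1$ is central, and
its terms have positive degree by assumption.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AlD} J. Alev and F. Dumas, \emph{Rigidit\'e des plongements des
quotients primitifs minimaux de $U_q(sl(2))$ dans l'alg\`ebre quantique de
Weyl--Hayashi}, Nagoya Math. J. \textbf{143} (1996), 119--146.

\bibitem{AD} N. Andruskiewitsch and F. Dumas, \emph{On the automorphisms of
$U_q^+(\g)$}, in: Quantum Groups, IRMA Lect. Math. Theor. Phys. 12, Eur. Math.
Soc., 2008; arXiv:math/0301066.

\bibitem{BG} K. A. Brown and K. R. Goodearl, \emph{Lectures on Algebraic
Quantum Groups}, Birkh\"auser, 2002.

\bibitem{Cal} P. Caldero, \emph{\'Etude des $q$-commutations dans l'alg\`ebre
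$U_q(\mathfrak n^+)$}, J. Algebra \textbf{178} (1995), 444--457.

\bibitem{GY} K. R. Goodearl and M. T. Yakimov, \emph{Unipotent and Nakayama
automorphisms of quantum nilpotent algebras}, in: Commutative Algebra and
Noncommutative Algebraic Geometry II, MSRI Publ. 68, 2015; arXiv:1311.0278.

\bibitem{IM} K. Iohara and F. Malikov, \emph{Rings of skew polynomials and
Gel'fand--Kirillov conjecture for quantum groups}, Comm. Math. Phys.
\textbf{164} (1994); arXiv:hep-th/9306138.

\bibitem{Ja} J. C. Jantzen, \emph{Lectures on Quantum Groups}, Grad. Stud.
Math. 6, Amer. Math. Soc., 1996.

\bibitem{J} A. Joseph, \emph{A wild automorphism of $U(sl(2))$}, Math. Proc.
Cambridge Philos. Soc. \textbf{80} (1976), 61--64.

\bibitem{La1} S. Launois, \emph{Primitive ideals and automorphism group of
$U_q^+(B_2)$}, J. Algebra Appl. \textbf{6} (2007), 21--47.

\bibitem{La2} S. Launois, \emph{On the automorphism groups of $q$-enveloping
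algebras of nilpotent Lie algebras}, arXiv:0712.0282.

\bibitem{LaLe} S. Launois and T. H. Lenagan, \emph{Primitive ideals and
automorphisms of quantum matrices}, Algebr. Represent. Theory \textbf{10}
(2007), 339--365.

\bibitem{LaLo} S. Launois and S. A. Lopes, \emph{On the Hochschild cohomology
and the automorphism group of $U_q(\mathfrak{sl}_4^+)$}, arXiv:math/0606134.

\bibitem{Lu} G. Lusztig, \emph{Introduction to Quantum Groups}, Progr. Math.
110, Birkh\"auser, 1993.

\bibitem{Y} M. Yakimov, \emph{Rigidity of quantum tori and the
Andruskiewitsch--Dumas conjecture}, Selecta Math. (N.S.) \textbf{20} (2014),
421--464; arXiv:1204.3218.

\end{thebibliography}
\end{document}
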